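# A short proof of the $W^{2,p}$ estimate for the neutral Poincaré problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short global proof of Palagachev's theorem on higher integrability and $W^{2,q}$ estimates for the tangential oblique derivative problem of neutral type. The non-trapping condition yields an explicit positive weight. After multiplication by this weight, the problem becomes a single equation $(I-T)z=F$ on the whole domain, with $\|T\|\le 1/2$. The only elliptic results used are the standard $L^p$ theories of the Dirichlet problem and of the non-degenerate oblique derivative problem.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with outer unit normal $\nu$, and let $\ell$ be a unit vector field on $\partial\Omega$. Consider the problem

$$
\mathcal Lu:=a^{ij}D_{ij}u=f\quad\text{a.e. in }\Omega,\qquad \partial_\ell u=\varphi\quad\text{on }\partial\Omega, \tag{1}
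$$

where the boundary condition holds in the trace sense. Let $E=\{x\in\partial\Omega:\ell\cdot\nu=0\}\neq\emptyset$ be the tangency set, and let $N$ be a closed neighbourhood of $E$ in $\overline\Omega$. The hypotheses are those of [P1].

**(H1)** The matrix $a=(a^{ij})$ is symmetric, and $\lambda^{-1}I\le a\le\lambda I$ a.e. for some $\lambda>0$.

**(H2)** We have $a^{ij}\in VMO(\Omega)\cap C^{0,1}(N)$, $\ \partial\Omega\in C^{1,1}$, $\ \partial\Omega\cap N\in C^{2,1}$, and $\ell\in C^{0,1}(\partial\Omega)\cap C^{1,1}(\partial\Omega\cap N)$.

**(H3)** We have $\ell\cdot\nu\ge0$ on $\partial\Omega$. All arcs of $\ell$-trajectories lying in $E$ are non-closed and of finite length.

Let $L$ be any extension of $\ell$ off the boundary that is $C^{1,1}$ in a neighbourhood of $E$ in $\mathbb R^n$. The choice in [P1] is the normalization of $\ell(y)+|x-y|^2\nu(y)$, where $y$ is the boundary point nearest to $x$. The derivative $\partial_Lf$ is understood in the sense of distributions.

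**Theorem** (Palagachev [P1, Theorem 1]). *Assume (H1)–(H3), and let $1<p\le q<\infty$. Let $u\in W^{2,p}(\Omega)$ solve (1), with*

$$
K:=\|f\|_{L^q(\Omega)}+\|\partial_Lf\|_{L^q(N)}+\|\varphi\|_{W^{1-1/q,q}(\partial\Omega)}+\|\varphi\|_{W^{2-1/q,q}(\partial\Omega\cap N)}<\infty .
$$

*Then $u\in W^{2,q}(\Omega)$ and*

$$
\|u\|_{W^{2,q}(\Omega)}\le C\big(\|u\|_{L^q(\Omega)}+K\big), \tag{2}
$$

*where $C$ is independent of $u$, $f$, $\varphi$ and $p$.*

The set $E$ may have positive surface measure. Neither the order of contact nor the size of the finite arcs in $E$ is restricted.

### Previous work

The theory with smooth data is surveyed in [PP]. Winzell [W1, W2] treated large tangency sets in Hölder spaces. Guan and Sawyer obtained subelliptic $L^p$ estimates for smooth coefficients [GS1], and for Hölder coefficients when $\ell$ has finite type [GS2]. Maugeri, Palagachev and Vitanza [MPV] obtained $W^{2,p}$ results when the arcs in $E$ are short enough. The full theorem is due to Palagachev [P1]. See [P2, P3] for the resulting uniqueness and Fredholm theory.

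The only method I know at this generality is that of [P1]. It covers $E$ by thin flow tubes and straightens the field in each tube. It then constructs small, uniformly $C^{1,1}$ subdomains along the tube and runs a rescaled contraction argument on each one, distinguishing three cases. Finally it iterates an inequality with advanced argument along the tube. Softova's proof of a parabolic analogue [S], which follows Winzell, also advances through a family of subdomains and uses a Gronwall inequality with advanced argument.

### What is new

The contribution of this paper is the proof. Let $X$ be a cut-off version of $L$, and let $R=(X+\mu)^{-1}$ be the resolvent of its flow. For a suitable function $\rho$ vanishing near $E$, the weight $g=R\rho$ is strictly positive on $\overline\Omega$, and

$$
gu=R\,(g\,Xu+\rho u).
$$

On the right, $Xu$ solves a Dirichlet problem and $\rho u$ solves a non-degenerate oblique derivative problem. The Dirichlet problem has second derivatives of $u$ in its right-hand side, which is the main difficulty. They can be absorbed because $R$ has norm $O(1/\mu)$ on $W^{2,s}(\Omega)$, while the weight creates only lower-order errors.

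This identity replaces the whole propagation argument. The proof needs no flow coordinates, auxiliary domains, rescaling, case distinctions, iteration along trajectories or patching of local estimates. No lemma of [P1], and no result on degenerate boundary problems, is used.

Several ingredients are known. Using the Dirichlet problem for $\partial_Lu$ and integrating along trajectories is the strategy of [W2, P1], and the final Sobolev bootstrap is as in [P1]. Making a Volterra operator small with an exponential weight is Bielecki's device [B]. Building a weight by integrating along a non-trapped flow is the usual construction of escape functions in microlocal analysis.

## 2. Notation and two classical facts

Write $W^{k,s}=W^{k,s}(\Omega)$, with norm $\|\cdot\|_{k,s}$. All exponents lie in $(1,\infty)$. Vector fields are identified with first-order operators, and $[P,g]w=P(gw)-gPw$.

Choose an open set $U\supset E$ in $\mathbb R^n$ with $U\cap\overline\Omega\subset N$ and $L\in C^{1,1}(U)$. Choose $\chi,\theta\in C_c^\infty(U;[0,1])$ with $\chi=1$ near $E$ and $\theta=1$ near $\operatorname{supp}\chi$. Put

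$$
X=\chi L,\qquad b=\theta a+(1-\theta)I,\qquad Aw=D_i(b^{ij}D_jw).
$$

Then $X$ is a compactly supported $C^{1,1}$ field on $\mathbb R^n$, and $X\cdot\nu\ge0$ on $\partial\Omega$. The matrix $b$ is symmetric, uniformly elliptic and Lipschitz on $\overline\Omega$, and it equals $a$ near $\operatorname{supp}X$.

Besides the Sobolev embedding, trace and interpolation theorems, we use the following two results.

**(D) The Dirichlet problem** [GT, Theorem 9.15 and Lemma 9.17]. *For every $s$, the operator $A:W^{2,s}\cap W^{1,s}_0\to L^s$ has a bounded inverse $G$.*

By uniqueness, the inverses for different $s$ agree on their common domain.

**(O) The non-degenerate oblique derivative problem** ([DP]; see also [MPS, Chapter 2]). *Let $\partial\Omega\in C^{1,1}$, let $a\in VMO(\Omega)$ satisfy (H1), and let $\beta$ be a Lipschitz unit field with $\beta\cdot\nu>0$ everywhere on $\partial\Omega$. For every $s$, $h\in L^s$ and $\psi\in W^{1-1/s,s}(\partial\Omega)$, the problem*

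$$
\mathcal Lw=h\ \text{ in }\Omega,\qquad \partial_\beta w+w=\psi\ \text{ on }\partial\Omega
$$

*has a unique solution $w\in W^{2,s}$. It satisfies*

$$
\|w\|_{2,s}\le C\big(\|h\|_{0,s}+\|\psi\|_{W^{1-1/s,s}(\partial\Omega)}+\|w\|_{0,s}\big).
$$

By duality, (D) also covers weak solutions:

$$
w\in W^{1,s}_0\ \text{ and }\ Aw=h\in L^s\ \text{ in distributions}\quad\Longrightarrow\quad w=Gh. \tag{3}
$$

Indeed, $y=w-Gh\in W_0^{1,s}$ satisfies $\int_\Omega b^{ij}D_jy\,D_i\zeta=0$ for all $\zeta\in W_0^{1,s'}$, where $s'=s/(s-1)$. Take $\zeta=Gk$ with $k\in L^{s'}$ and integrate by parts. This gives $\int_\Omega yk=0$ for every such $k$, so $y=0$.

## 3. The weight

Let $\Psi_t$ be the flow of $-X$ on $\mathbb R^n$, and define

$$
Rw=\int_0^\infty e^{-\mu t}\,w\circ\Psi_t\,dt .
$$

Lemma 1 uses the sign condition in (H3), and Lemma 2 uses the non-trapping condition.

**Lemma 1.** *We have $\Psi_t(\Omega)\subset\Omega$ for $t\ge0$. There are constants $M,\omega$, depending only on $n$ and $X$, such that for all $\mu>\omega$ and all $s$,*

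$$
\|Rw\|_{k,s}\le\frac{M}{\mu-\omega}\,\|w\|_{k,s}\qquad(k=0,1,2). \tag{4}
$$

*Moreover, $R(X+\mu)w=w$ for $w\in W^{1,s}$.*

*Proof.* Let $d\in C^{1,1}(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. The function $Xd$ is Lipschitz and equals $-X\cdot\nu\le0$ on $\partial\Omega$, so $Xd\le Cd$ in $\Omega$. For $x\in\Omega$, it follows that $d(\Psi_tx)\ge e^{-Ct}d(x)$ as long as the orbit stays in $\Omega$. Hence the orbit never reaches $\partial\Omega$.

Let $m=\|DX\|_\infty+\operatorname{Lip}(DX)$. Gronwall's inequality, applied to $\partial_tD\Psi_t=-DX(\Psi_t)D\Psi_t$, gives

$$
|D\Psi_{\pm t}|\le e^{mt},\qquad \operatorname{Lip}(D\Psi_t)\le e^{2mt}\qquad(t\ge0). \tag{5}
$$

The chain rule and a change of variables then give $\|w\circ\Psi_t\|_{k,s}\le Me^{\omega t}\|w\|_{k,s}$ for $k\le2$, with $\omega=(n+2)m$. Integrating in $t$ proves (4).

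For $w\in C^\infty(\overline\Omega)$, since $X$ commutes with its own flow,

$$
-\partial_t\big(e^{-\mu t}w\circ\Psi_t\big)=e^{-\mu t}\big((X+\mu)w\big)\circ\Psi_t=(X+\mu)\big(e^{-\mu t}w\circ\Psi_t\big).
$$

Integrating over $t>0$ gives

$$
w=R(X+\mu)w=(X+\mu)Rw. \tag{6}
$$

The first equality extends to $W^{1,s}$ by density and (4). $\square$

**Lemma 2.** *There is a smooth function $\rho$, vanishing near $E$, with the following property. For every $\mu>\omega$, the function $g=R\rho$ is $C^{1,1}$ and strictly positive on $\overline\Omega$, and*

$$
gw=R\,(g\,Xw+\rho w)\qquad\text{for all }w\in W^{1,s}. \tag{7}
$$

*Proof.* On $E$ we have $X=\ell$ and $|X|=1$. A half-orbit $\{\Psi_tx:t\ge0\}$ contained in $E$ would therefore be closed or of infinite length, and (H3) excludes both. Since $E$ is closed, the open sets

$$
O_\delta=\{x:\ \operatorname{dist}(\Psi_tx,E)>2\delta\ \text{ for some }t\ge0\},\qquad\delta>0,
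$$

cover $\overline\Omega$. They increase as $\delta$ decreases, so by compactness one of them contains $\overline\Omega$.

Fix this $\delta$. Take $\rho\in C^\infty(\mathbb R^n;[0,1])$ with $\rho=0$ where $\operatorname{dist}(\cdot,E)\le\delta$ and $\rho=1$ where $\operatorname{dist}(\cdot,E)\ge2\delta$. For each $x\in\overline\Omega$, the integrand in

$$
g(x)=\int_0^\infty e^{-\mu t}\rho(\Psi_tx)\,dt
$$

is continuous, nonnegative and not identically zero. Hence $g(x)>0$. By (5), $g$ is $C^{1,1}$.

By (6) we have $(X+\mu)g=\rho$, so $(X+\mu)(gw)=g\,Xw+\rho w$. Applying $R$ gives (7). $\square$

In particular, multiplication by $g$ and by $1/g$ is bounded on every $W^{2,s}$.

## 4. Proof of the theorem

Put $v=Xu\in W^{1,p}$. Its trace is $\chi\varphi$. By the trace theorem, $\chi\varphi$ has an extension $\Phi\in W^{2,q}$ with $\|\Phi\|_{2,q}\le CK$. Also, $Xf=\chi\,\partial_Lf$ satisfies $\|Xf\|_{0,q}\le K$.

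### Step 1. The function $v$ belongs to $W^{2,p}$

For smooth $w$, the product rule gives

$$
A(Xw)=X(b^{ij}D_{ij}w)+Qw,
$$

where

$$
Qw=2b^{ij}(D_iX^k)D_{jk}w+b^{ij}(D_{ij}X^k)D_kw-(Xb^{ij})D_{ij}w+(D_ib^{ij})D_j(Xw).
$$

The operator $Q$ has order at most two and bounded coefficients, so $Q:W^{2,s}\to L^s$ is bounded for every $s$.

Both sides of the identity are continuous from $W^{2,p}$ into distributions, so it holds for $w=u$. Since $b=a$ near $\operatorname{supp}X$, we obtain

$$
Av=Xf+Qu\in L^p,\qquad v-\Phi\in W^{1,p}_0. \tag{8}
$$

Applying (3) to $v-\Phi$ shows that $v\in W^{2,p}$.

### Step 2. The function $\rho u$ solves a non-degenerate problem

With $\delta$ and $\rho$ as in the proof of Lemma 2, define on $\partial\Omega$

$$
\eta=\big(\delta-\operatorname{dist}(\cdot,E)\big)_+,\qquad \beta=\frac{\ell+\eta\nu}{|\ell+\eta\nu|}.
$$

The field $\beta$ is Lipschitz, satisfies $\beta\cdot\nu>0$ everywhere, and equals $\ell$ on $\partial\Omega\cap\operatorname{supp}\rho$. Therefore

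$$
\mathcal L(\rho u)=\rho f+[\mathcal L,\rho]u,\qquad (\partial_\beta+1)(\rho u)=\rho\varphi+(\partial_\ell\rho+\rho)u .
$$

Suppose that $p\le s\le q$ and $u\in W^{1,s}$. The right-hand sides then lie in $L^s$ and $W^{1-1/s,s}(\partial\Omega)$ respectively, with norms at most $C(K+\|u\|_{1,s})$. By (O), this problem has a solution in $W^{2,s}$, and by uniqueness in $W^{2,p}$ that solution is $\rho u$. Thus

$$
\rho u\in W^{2,s},\qquad \|\rho u\|_{2,s}\le C\big(K+\|u\|_{1,s}\big). \tag{9}
$$

### Step 3. Reduction to one equation

Choose exponents $p=s_0\le s_1\le\dots\le s_J=q$ with $1/s_j-1/s_{j+1}\le1/n$, so that $W^{2,s_j}\subset W^{1,s_{j+1}}$. The operators $G$ and $Q$ do not depend on $\mu$. By (4), we can therefore fix $\mu>\omega$ so large that

$$
T:=GQR\quad\text{has norm at most }\tfrac12\text{ on each }W^{2,s_j}. \tag{10}
$$

Let $g$ be the corresponding weight. From now on, constants may depend on $\mu$ and $g$. Set

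$$
z=gv+\rho u\in W^{2,p}.
$$

By (7), $gu=Rz$. Hence (8) gives

$$
A(gv)=g\,Xf+g\,Qu+[A,g]v=QRz+g\,Xf+[A,g]v-[Q,g]u .
$$

Since $gv-g\Phi\in W^{2,p}\cap W_0^{1,p}$, we have $gv=g\Phi+G\big(A(gv)-A(g\Phi)\big)$. Adding $\rho u$ to both sides yields

$$
z-Tz=F,\qquad F:=\rho u+g\Phi+G\Big(g\,Xf-A(g\Phi)+[A,g]v-[Q,g]u\Big). \tag{11}
$$

Because $g\in C^{1,1}$, the commutators $[A,g]$ and $[Q,g]$ have order at most one and bounded coefficients.

### Step 4. Conclusion

Let $s$ be one of the $s_j$, and suppose that $u,v\in W^{1,s}$. By (9) and (D), we have $F\in W^{2,s}$ and

$$
\|F\|_{2,s}\le C\big(K+\|u\|_{1,s}+\|v\|_{1,s}\big).
$$

By (10) and (11), $z=\sum_{k\ge0}T^kF$ in $W^{2,p}$. By (10) again, this series also converges in $W^{2,s}$, and $\|z\|_{2,s}\le2\|F\|_{2,s}$. Now $u=g^{-1}Rz$ and $v=g^{-1}(z-\rho u)$, so (4) and (9) give

$$
u,v\in W^{2,s},\qquad \|u\|_{2,s}+\|v\|_{2,s}\le C\big(K+\|u\|_{1,s}+\|v\|_{1,s}\big). \tag{12}
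$$

We know that $u,v\in W^{1,s_0}$. Applying (12) and the embeddings $W^{2,s_j}\subset W^{1,s_{j+1}}$ in turn, we reach (12) with $s=q$. In particular, $u\in W^{2,q}$.

Finally, use the interpolation inequality $\|w\|_{1,q}\le\varepsilon\|w\|_{2,q}+C_\varepsilon\|w\|_{0,q}$. Apply it first to $v$, noting that $\|v\|_{0,q}\le C\|u\|_{1,q}$, and then to $u$. Absorbing the second-order terms into the left side of (12) gives

$$
\|u\|_{2,q}+\|Xu\|_{2,q}\le C\big(K+\|u\|_{0,q}\big). \tag{13}
$$

This contains (2). Since we now know that $u\in W^{2,q}$, the argument also applies with $p=q$, so $C$ can be taken independent of $p$. $\blacksquare$

## 5. Remarks

**The directional derivative.** Since $X=L$ near $E$, estimate (13) also gives the $W^{2,q}$ bound for $\partial_Lu$ near $E$ that is noted after Theorem 1 of [P1].

**Boundary regularity.** The assumption $\partial\Omega\cap N\in C^{2,1}$ served only to provide the extension $L$. The proof applies to any bounded $C^{1,1}$ domain for which a $C^{1,1}$ extension of $\ell$ near $E$ is given.

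**The constant.** Apart from $q$ and the geometric data $\Omega,N,\ell,L$, the constant in (2) depends only on $\lambda$, the $VMO$ modulus of $a$, and $\|a\|_{C^{0,1}(N)}$. This holds for the constant in (O), and it is clear for $Q$, so only the norm of $G$ needs comment. The estimate

$$
\|w\|_{2,s}\le C\big(\|Aw\|_{0,s}+\|w\|_{0,s}\big),\qquad w\in W^{2,s}\cap W^{1,s}_0,
$$

has the stated dependence [GT, Theorems 9.11 and 9.13]. In addition, $\|w\|_{0,s}\le C(s,\lambda,\Omega)\|Aw\|_{0,s}$. For $s\ge2$ this follows by testing with $|w|^{s-2}w$ and applying Poincaré's inequality to $|w|^{s/2}$. For $s<2$ it follows by duality.
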